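\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathfrak h}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{Towers of Growing Modes on Extremal and Near-extremal Kerr--Newman--Anti-de-Sitter Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the charged Klein--Gordon equation on extremal and near-extremal Kerr--Newman--AdS black holes with Dirichlet or Neumann boundary conditions. For each azimuthal number we locate all exponentially growing modes, up to a bounded number of exceptions. Every angular harmonic that violates the near-horizon Breitenlohner--Freedman bound produces a geometric tower of growing modes along an explicit ray in the frequency plane. The tower is infinite at extremality. Near extremality the number of growing modes diverges logarithmically, with an explicit coefficient, and the largest growth rate stays bounded away from zero. No smallness of the charge or the rotation is assumed. For Reissner--Nordström--AdS this answers two questions left open by Zheng. We also show that the conjectured mass range for the uncharged instability is optimal under Dirichlet conditions and is not optimal under Neumann conditions.
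\end{abstract}

\section{Introduction}

This paper describes the growing mode solutions of
\begin{equation}\label{KG}
g^{\mu\nu}D_\mu D_\nu\phi=\alpha\phi,\qquad D_\mu=\nabla_\mu+iq_0A_\mu ,
\end{equation}
on Kerr--Newman--AdS black holes at and near extremality. With the normalization $\Lambda=-3$, the background is
\begin{gather*}
g=-\frac{\Delta}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2,\\
A=\frac{er}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big),\qquad \Delta=(r^2+a^2)(1+r^2)-2Mr+e^2 .
\end{gather*}
Here $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_\theta=1-a^2\cos^2\theta$ and $\Xi=1-a^2>0$. The event horizon is at the largest root $r_+>0$ of $\Delta$. The number $\tau=\Delta'(r_+)\geq0$ is proportional to the surface gravity, and the black hole is extremal if $\tau=0$.

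The case $a=0$ is Reissner--Nordström--AdS. There, for fixed $r_+$, the mass ranges from $M_{e=0}=\frac12r_+(1+r_+^2)$ to the extremal value $M_0=r_+(1+2r_+^2)$, and $\tau=2(M_0-M)$.

The charge $q_0\in\mathbb R$ is arbitrary. We impose Dirichlet conditions with $\alpha>-\frac94$, or Neumann conditions with $-\frac94<\alpha<-\frac54$. Modes depend on $(t,\varphi)$ through $e^{-i\omega t+im\varphi}$, so they grow when $\Im\omega>0$.

Our starting point is the work of Zheng \cite{Z}, who constructed spherically symmetric growing modes on sub-extremal Reissner--Nordström--AdS for $\alpha<0$. For a fixed $q_0\neq0$, those modes come from perturbing a stationary solution, so they are obtained for $M$ near a threshold mass. Masses close to $M_0$ are reached only if $q_0=0$, or if $|q_0|$ is small depending on $M$. Two questions are explicitly left open in \cite{Z}:
\begin{itemize}
\item Are there growing modes near extremality for a general fixed charge?
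\item Are there growing modes on the extremal black hole?
\end{itemize}
We answer both, allow rotation, and determine the number and the location of the modes.

To each angular harmonic $j$ of an extremal black hole we attach a number $\mu_j$, defined in \eqref{mu}. It is positive exactly when the harmonic violates the Breitenlohner--Freedman (BF) bound of the near-horizon $AdS_2$. Put
\begin{equation}\label{JS}
J=\{j:\mu_j>0\},\qquad \nu_j=\sqrt{\mu_j}\quad(j\in J),\qquad S=\sum_{j\in J}\nu_j .
\end{equation}

\begin{theorem}[Rough version of the main result]\label{rough}
Fix $\alpha,q_0,m$, a boundary condition, and a family of Kerr--Newman--AdS black holes that becomes extremal at $\tau=0$.
\begin{enumerate}
\item[(1)] \textup{(Extremal case)} There are infinitely many growing modes if and only if $J\neq\emptyset$. All but finitely many of them belong to towers
\[
\omega_{j,n}-\omega_+\sim ic_je^{i\vartheta_j}e^{-\pi n/\nu_j},\qquad j\in J,\quad n\to\infty .
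\]
Here $\omega_+$ is the superradiant threshold frequency, $c_j>0$, and $\vartheta_j\in(-\frac\pi2,\frac\pi2)$ is explicit.
\item[(2)] \textup{(Near-extremal case)} The towers persist down to $|\omega-\omega_+|\approx\tau$, and they contain all but boundedly many growing modes. The number of growing modes is
\[
\frac S\pi\log\frac1\tau+O(1).
\]
If $J\neq\emptyset$, the largest growth rate is bounded below by a positive constant as $\tau\to0$.
\item[(3)] \textup{(Reissner--Nordström--AdS)} For fixed $r_+$, the set of unstable masses is empty or is an interval containing $M_0$. For $q_0=0$ and Dirichlet conditions, it is non-empty if and only if $\alpha<-\frac32-\frac1{4r_+^2}$. For $q_0=0$ and Neumann conditions, every admissible $\alpha$ is unstable on large near-extremal black holes.
\end{enumerate}
\end{theorem}

\begin{remark}
For $a=0$ and the spherical harmonics of degree $\ell$,
\begin{equation}\label{muRN}
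\mu_\ell=\frac{q_0^2r_+^2(1+3r_+^2)}{(1+6r_+^2)^2}-\frac{\ell(\ell+1)+\alpha r_+^2}{1+6r_+^2}-\frac14 .
\end{equation}
The quadratic polynomial in \cite[Theorem 1.1(2)]{Z}, evaluated at $r_+^2$, equals $-4(1+6r_+^2)^2\mu_0$. The hypotheses of that theorem therefore imply $\mu_0>0$, and under them both questions above have a positive answer.
\end{remark}

\begin{remark}
The exceptional modes in (1) and (2) are not located. They can occur, as the Neumann statement in (3) shows. We do not claim uniformity of the constants in $m$, or as some $\mu_j$ tends to zero.
\end{remark}

\subsection{Previous results on growing modes}

Shlapentokh-Rothman \cite{SR} constructed growing Klein--Gordon modes on Kerr by perturbing a real mode. Dold \cite{D} used this method on Kerr--AdS beyond the Hawking--Reall bound, and Zheng \cite{Z} used it on Reissner--Nordström--AdS. These works concern sub-extremal black holes and do not count the modes. Holzegel and Warnick \cite{HW} related boundedness and growth of uncharged fields to the sign of a twisted energy. We use the twisted derivatives of \cite{W,HW}.

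Pontryagin spaces are a classical tool for charged Klein--Gordon equations \cite{LNT}, and Proposition \ref{index} is an application of that theory. For certain black holes on the conifold, persistence of an instability down to small positive temperatures is obtained in \cite{Con} by a crossing argument.

\subsection{Near-horizon geometry and predictions from physics}

The near-horizon BF criterion comes from the study of holographic superconductors \cite{HHH,DH}. The closest antecedent of Theorem \ref{rough}(1) is due to Faulkner, Liu, McGreevy and Vegh \cite{FLMV}. Using formal matched asymptotics on the planar extremal Reissner--Nordström--AdS black hole, they found a geometric sequence of unstable scalar poles. The matching scheme in Section \ref{towers} is theirs. We supply error estimates that are uniform in the temperature, include rotation, and prove that the towers exhaust the growing modes up to a bounded number. Related Efimov-type towers of static solutions appear in \cite{ILMS}. Logarithmic eigenvalue counts for self-adjoint operators with inverse-square potentials go back to Kirsch and Simon \cite{KS}.

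Durkee and Reall \cite{DR} sketched a proof that BF violation implies instability for uncharged scalars. They assume a symmetry that removes first-order time derivatives, and they point to asymptotically flat Kerr as the reason for such an assumption. Liu, Miao and Tang \cite{LMT}, working in $AdS_5$, recently stressed that this argument does not cover charged or non-axisymmetric harmonics. Theorem \ref{rough} shows that on Kerr--Newman--AdS the implication holds for all of them.

The optimality of the range $-\frac94<\alpha<-\frac32$ for uncharged fields is recorded as a conjecture in \cite{Z}, following \cite{Ho}. Our Dirichlet proof uses a Hardy inequality from \cite{Z}, in the spirit of an energy argument in \cite{DMRS}. For planar horizons, Neumann instabilities outside this range appear in the numerical work \cite{DH,ILMS}.

\paragraph{Outline of the rest of the paper}
Section \ref{prelim} sets up the spectral problem, and Section \ref{main} states the results. Section \ref{towers} constructs the towers. Section \ref{complete} bounds the number of remaining modes. Section \ref{RN} treats Reissner--Nordström--AdS.

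\section{Preliminaries}\label{prelim}

\subsection{Geometry and parameters}

We use $(r_+,a,e)$ as parameters and set $x=r-r_+$. Then
\begin{equation}\label{Delta}
\Delta=\tau x+d\,x^2+4r_+x^3+x^4,
\end{equation}
where
\[
d=1+a^2+6r_+^2,\qquad \tau=3r_+^3+(1+a^2)r_+-\frac{a^2+e^2}{r_+}.
\]

\begin{definition}
A near-extremal family is a curve $(r_+,a,e)(\tau)$, defined for small $\tau\geq0$, with $\Delta'(r_+)=\tau$ and $(r_+,a,e)(\tau)=(r_+,a,e)(0)+O(\tau)$.
\end{definition}

Since $\partial\tau/\partial r_+>0$, every extremal black hole is the endpoint of such a family. Another example is $a=0$ with $r_+$ fixed and $M\uparrow M_0$. Constants $c,C>0$ may depend on the family, the boundary condition and $\alpha,q_0,m$. They do not depend on $\tau$.

\subsection{Separation of variables}

Let $\phi=e^{-i\omega t}u$ with $\partial_\varphi u=imu$. Equation \eqref{KG} becomes
\begin{equation}\label{PDE}
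-\partial_r(\Delta\partial_ru)+\Big(\alpha r^2-\frac{K^2}{\Delta}\Big)u+\mathcal L_\omega u=0,
\end{equation}
where $K=\omega(r^2+a^2)-am\Xi-q_0er$ and
\[
\mathcal L_\omega=-\frac1{\sin\theta}\partial_\theta(\Delta_\theta\sin\theta\,\partial_\theta)+\frac{(a\omega\sin^2\theta-m\Xi)^2}{\Delta_\theta\sin^2\theta}+\alpha a^2\cos^2\theta .
\]
The operator $\mathcal L_\omega$ is the restriction to azimuthal number $m$ of a smooth elliptic operator on $\mathbb S^2$ that depends analytically on $(a,\omega)$. For real $\omega$ it is self-adjoint, with simple eigenvalues $\lambda_0(\omega)<\lambda_1(\omega)<\cdots\to\infty$. By analytic perturbation theory, each $\lambda_j$ continues analytically in $(a,\omega)$ near any real point.

If $\mathcal L_\omega\Theta=\lambda\Theta$, then $u=R(r)\Theta$ solves \eqref{PDE} exactly when
\begin{equation}\label{ODE}
(\Delta R')'+\Big(\frac{K^2}{\Delta}-\alpha r^2-\lambda\Big)R=0 .
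\end{equation}
Put
\[
\omega_+=\frac{am\Xi+q_0er_+}{r_+^2+a^2},\qquad z=\omega-\omega_+ .
\]
Then
\begin{equation}\label{K}
K=K_0+z(r^2+a^2),\qquad K_0=x\big(\omega_+(r+r_+)-q_0e\big).
\end{equation}
With all parameters evaluated at $\tau=0$, define
\begin{equation}\label{mu}
d_0=d,\qquad k=\frac{2r_+\omega_+-q_0e}{d_0},\qquad \mu_j=k^2-\frac{\lambda_j(\omega_+)+\alpha r_+^2}{d_0}-\frac14 .
\end{equation}
The $\mu_j$ decrease to $-\infty$, so the set $J$ in \eqref{JS} is finite.

\subsection{Boundary conditions and the twisted energy}\label{bc}

Let $s=\sqrt{9/4+\alpha}$ and $h=r^{-\beta}$, where
\[
\beta=\tfrac32+s\quad\text{(Dirichlet)},\qquad \beta=\tfrac32-s\quad\text{(Neumann)}.
\]
In both cases $\beta>\frac12$ and $\beta(\beta-3)=\alpha$. The boundary condition selects the branch $r^{-\beta}$ at infinity and excludes $r^{\beta-3}$. By \eqref{Delta} and \eqref{K}, the function
\[
U=\alpha r^2-\frac{(\Delta h')'}{h}-\frac{K_0^2}{\Delta}
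\]
is bounded on $(r_+,\infty)$, uniformly in $\tau$.

The coefficient of $-z^2$ in \eqref{PDE} is $G=(r^2+a^2)^2/\Delta-a^2\sin^2\theta/\Delta_\theta$. We have
\[
\Delta\Delta_\theta G=\Xi\Sigma(r^2+a^2)+a^2\sin^2\theta\,(2Mr-e^2),
\]
and $2Mr-e^2\geq2Mr_+-e^2>0$. Hence
\begin{equation}\label{G}
c\,r^4/\Delta\leq G\leq C\,r^4/\Delta,\qquad G\geq c .
\end{equation}
Let $\mathcal H$ be the space of functions of azimuthal number $m$ in $L^2((r_+,\infty)\times\mathbb S^2,G\,dr\,d\sigma)$. The twisted energy is
\begin{equation}\label{form}
\h[u]=\int_{r_+}^\infty\Big(\Delta h^2\|\partial_r(u/h)\|_{\mathbb S^2}^2+U\|u\|_{\mathbb S^2}^2+\langle\mathcal L_{\omega_+}u,u\rangle_{\mathbb S^2}\Big)dr .
\end{equation}
On its maximal domain in $\mathcal H$, this form is closed and bounded below. Let $H$ be the associated self-adjoint operator. Testing against functions equal to $h$ near infinity shows that its boundary condition is $\Delta h^2\partial_r(u/h)\to0$, which is the one described above.

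We use two Hardy inequalities, each proved by one integration by parts:
\begin{align}
\int_0^{x_0}|g|^2dx&\leq4\int_0^{x_0}x^2|g'|^2dx,&&g(x_0)=0,\label{H1}\\
\int_{r_1}^\infty r^{-\gamma}|g|^2dr&\leq\frac4{(\gamma-1)^2}\int_{r_1}^\infty r^{2-\gamma}|g'|^2dr,&&g(r_1)=0,\ \gamma>1.\label{H2}
\end{align}
In the variable $r_*=\int dr/\Delta$, the radial part of the form norm near the horizon is equivalent to the $H^1$ norm on a half-line. So functions vanishing near $r_+$ are dense in the form domain. In the Dirichlet case, \eqref{H2} with $\gamma=2\beta-2>1$ allows a cutoff at infinity as well, and $C_c^\infty$ is dense.

For compactly supported $R$, integration by parts gives
\begin{equation}\label{untwist}
\int\Delta h^2|(R/h)'|^2+U|R|^2\,dr=\int\Delta|R'|^2+\Big(\alpha r^2-\frac{K_0^2}\Delta\Big)|R|^2\,dr .
\end{equation}

\subsection{Mode solutions}

After division by $G$, equation \eqref{PDE} with its boundary condition reads
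\begin{equation}\label{pencil}
(H-2zB-z^2)u=0,
\end{equation}
where
\[
B=\frac1G\Big(\frac{K_0(r^2+a^2)}\Delta-\frac{a(a\omega_+\sin^2\theta-m\Xi)}{\Delta_\theta}\Big).
\]
The function $B$ is real, and it is bounded by \eqref{G}.

\begin{definition}
A growing mode is a solution $0\neq u\in D(H)$ of \eqref{pencil} with $\Im z>0$. We identify it with the eigenvector $(u,zu)$ of
\[
T(u,v)=(v,Hu-2Bv),\qquad u,v\in D(H).
\]
Let $\mathcal U_m$ be the algebraic span of the eigenvectors and generalized eigenvectors of $T$ with $\Im z>0$. The number of growing modes is $N_m=\dim\mathcal U_m$.
\end{definition}

We next compare this definition with the usual conditions on separated solutions. For $g=R/h$, equation \eqref{ODE} is $(\Delta h^2g')'=h^2U_zg$, where $U_z=U+\lambda+(K_0^2-K^2)/\Delta$ is bounded for $x\geq1$. Define $R_\infty=hg$ by
\begin{equation}\label{volterra}
g(r)=1+\int_r^\infty\frac1{(\Delta h^2)(r')}\int_{r'}^\infty h^2U_zg\,dr''\,dr' .
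\end{equation}
Since $(\Delta h^2)^{-1}\int_r^\infty h^2=O(r^{-3})$, the Volterra iteration converges. It gives $g=1+O(r^{-2})$ and $\Delta h^2g'=O(r^{1-2\beta})$. It also shows that the Cauchy data of $R_\infty$ at $x=1$ are holomorphic in $(z,\lambda)$ and locally Lipschitz in $(r_+,a,e)$.

\begin{lemma}\label{sep}
Let $\tau\geq0$ and $\Im z>0$, and let $u=R\Theta\neq0$ be a separated solution of \eqref{PDE}. Then $u$ is a growing mode if and only if $R$ is a multiple of $R_\infty$ and $R\in L^2(dr/\Delta)$ near $r_+$. In that case $\phi$ is smooth up to the future event horizon, in a regular gauge.
\end{lemma}

\begin{proof}
In ingoing coordinates, and in the gauge $A+er\Delta^{-1}dr$, the radial factor of $\phi$ is $\psi=e^{i\int K/\Delta\,dr}R$. It satisfies
\[
\Delta\psi''+(\Delta'-2iK)\psi'-(iK'+\alpha r^2+\lambda)\psi=0,\qquad \Im K(r_+)>0 .
\]
This equation has a solution that is smooth up to $r_+$, with $\psi(r_+)=1$. For $\tau>0$ it is the Frobenius solution whose exponent has the larger real part. For $\tau=0$ it is given by the theory of irregular singular points of rank one \cite[Ch.~7]{O}. For this solution, $R$ and $\Delta R'$ decay exponentially as $r_*\to-\infty$. Every independent solution $R$ grows exponentially. So the $L^2$ condition is equivalent to smoothness.

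Suppose that $R=R_\infty$ satisfies the $L^2$ condition. Then $u$ lies in the form domain. Integrate $\h(u,\chi)$ by parts, with $\chi$ in the form domain. The horizon term vanishes. The term at infinity is $O(r^{1-\beta}\|\chi(r)\|_{\mathbb S^2})$, and it tends to zero along a sequence because $\beta>\frac12$ and $\chi\in L^2(dr\,d\sigma)$. Hence $u\in D(H)$.

Conversely, if $u\in D(H)$, then $\Delta h^2(R/h)'\to0$ and $R\in L^2(dr)$. By the same bound, the Wronskian of $R$ and $R_\infty$ vanishes.
\end{proof}

\section{Main results and outline of the proof}\label{main}

\subsection{Precise statements of the main results}

For $j\in J$ and $n\in\mathbb N$, let
\begin{equation}\label{angle}
\rho_{j,n}=e^{-\pi n/\nu_j},\qquad \vartheta_j=\frac1{4\nu_j}\log\frac{\cosh\pi(k+\nu_j)}{\cosh\pi(k-\nu_j)} .
\end{equation}
Since $|(\log\cosh)'|<1$, we have $|\vartheta_j|<\pi/2$ for every $k\in\mathbb R$.

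\begin{theorem}\label{A}
Fix $\alpha,q_0,m$, a boundary condition and a near-extremal family. There are positive constants $\delta,\tau_0,C$ and $c_j$ $(j\in J)$ such that the following holds for $0\leq\tau\leq\tau_0$.
\begin{enumerate}
\item[(1)] \textup{(Towers)} For each $j\in J$ and each $n$ with $\tau/\delta\leq\rho_{j,n}\leq\delta$, there is a separated growing mode, smooth up to the future event horizon, whose frequency satisfies
\begin{equation}\label{freq}
\big|\omega_{j,n}-\omega_+-ic_je^{i\vartheta_j}\rho_{j,n}\big|\leq C\big(\rho_{j,n}^{3/2}+\tau\big).
\end{equation}
These modes are linearly independent in $\mathcal U_m$.
\item[(2)] \textup{(Completeness)} Their span has codimension at most $C$ in $\mathcal U_m$.
\item[(3)] \textup{(Counting)} At $\tau=0$, $N_m=\infty$ if and only if $J\neq\emptyset$. For $\tau>0$,
\[
\Big|N_m-\frac S\pi\log\frac1\tau\Big|\leq C .
\]
\item[(4)] \textup{(Uniform growth)} If $J\neq\emptyset$, some growing mode has $\Im\omega\geq1/C$.
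\end{enumerate}
\end{theorem}

\begin{remark}
On every extremal Kerr--AdS black hole, $J\neq\emptyset$ for all large $|m|$. Indeed, test functions supported near the equator give $\limsup\lambda_0/m^2\leq\Xi^2r_+^4/(r_+^2+a^2)^2$. Therefore
\[
\liminf_{|m|\to\infty}\frac{\mu_0}{m^2}\geq\frac{\Xi^2r_+^2\,(4a^2-d_0r_+^2)}{d_0^2(r_+^2+a^2)^2}.
\]
If $e=\tau=0$, then $a^2=3r_+^4+(1+a^2)r_+^2$, so the right side is positive.
\end{remark}

\begin{theorem}\label{Bthm}
Let $a=0$, and fix $r_+,\alpha,q_0$ and a boundary condition. Let $I$ be the set of $M\in[M_{e=0},M_0]$ for which there is a growing mode.
\begin{enumerate}
\item[(1)] \textup{(General charge)} The set $I$ is empty or is a relatively open interval containing $M_0$. The number of spherically symmetric growing modes is positive on $I$ and non-decreasing in $M$. If $\mu_0>0$ in \eqref{muRN}, this number is infinite at $M_0$, and it equals $\frac{\sqrt{\mu_0}}\pi\log\frac1{M_0-M}+O(1)$ as $M\uparrow M_0$.
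\item[(2)] \textup{(Uncharged, Dirichlet)} If $q_0=0$, then $I\neq\emptyset$ if and only if $\alpha<-\frac32-\frac1{4r_+^2}$.
\item[(3)] \textup{(Uncharged, Neumann)} If $q_0=0$, then $I\neq\emptyset$ when $\alpha<-\frac32-\frac1{4r_+^2}$. It is also non-empty when
\[
-2<\alpha<-\frac54,\qquad r_+^2>\frac1{(2\beta-1)(1-\beta)},\qquad \beta=\frac32-\sqrt{\frac94+\alpha}.
\]
\end{enumerate}
\end{theorem}

\subsection{Main difficulties and outline of the proof}

If $B\neq0$, then \eqref{pencil} is not a self-adjoint eigenvalue problem, and minimizing $\h$ does not produce a mode. In addition, two singular points of \eqref{ODE} merge as $\tau\to0$. The proof of Theorem \ref{A} has three steps.
\begin{enumerate}
\item For $x\lesssim|z|$, a rotated energy estimate compares the horizon solution with a Whittaker function, uniformly in $\tau$. Matching with $R_\infty$ at $x\approx|z|^{1/2}$ gives the towers.
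\item The matching is valid only for $\tau\ll|z|\ll1$ and for $\arg z$ away from $0$ and $\pi$, so it cannot exclude other modes. We count the negative eigenvalues of $H$ instead. For $\tau>0$ this bounds $N_m$ by the number of tower modes plus a constant.
\item At $\tau=0$ both counts may be infinite. There we compare products of frequencies with products of eigenvalues of $H$.
\end{enumerate}

\section{Proof of Theorem \ref{A}: construction of the towers}\label{towers}

\subsection{The radial equation in the throat}

Fix $j$, let $\tau$ and $|z|$ be small, and take $\lambda=\lambda_j(\omega)$. Put
\[
\zeta=\frac{(r_+^2+a^2)|_{\tau=0}}{d_0}\,z,\qquad P=\frac\Delta{d_0x^2},\qquad Q=\frac1{d_0}\Big(\frac{K^2}\Delta-\alpha r^2-\lambda\Big).
\]
Then \eqref{ODE} is $(x^2PR')'+QR=0$. Let a dot denote $x\partial_x$. The function $f=x^{1/2}R$ satisfies
\begin{equation}\label{feq}
(P\dot f)^{\boldsymbol\cdot}+Vf=0,\qquad V=Q-\tfrac14P-\tfrac12\dot P .
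\end{equation}
We compare this equation with two models. The \emph{inner model} has
\[
P^\inn=1,\qquad Q^\inn=\frac{\zeta^2}{x^2}+\frac{2k\zeta}x+\mu_j+\frac14,\qquad V^\inn=Q^\inn-\frac14 .
\]
The \emph{outer model} $(P^\out,V^\out)$ is the exact equation at $\tau=z=0$.

\begin{lemma}\label{coef}
Fix $x_1\geq1$. For $0<x\leq x_1$ we have $P\geq\frac12$ and
\begin{align}
|P-1|+|\dot P|&\leq C(\tau/x+x),\label{E0}\\
|Q-Q^\inn|+|V-V^\inn|&\leq C(1+|\zeta|/x)^2(\tau/x+x).\label{E1}
\end{align}
If also $x\geq\tau+|\zeta|$, then
\begin{equation}\label{E2}
|P-P^\out|+|V-V^\out|\leq C(\tau+|\zeta|)/x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Delta}, $d_0P=\tau/x+d+4r_+x+x^2$, and $d=d_0+O(\tau)$. This gives the claims about $P$. By \eqref{K} and \eqref{mu},
\begin{equation}\label{Kexp}
\begin{aligned}
K/d_0&=\zeta+kx+O\big((|\zeta|+x)(\tau+x)\big),\\
(\alpha r^2+\lambda)/d_0&=k^2-\mu_j-\tfrac14+O(\tau+|\zeta|+x).
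\end{aligned}
\end{equation}
Substituting in $Q=P^{-1}\big(K/(d_0x)\big)^2-(\alpha r^2+\lambda)/d_0$ gives \eqref{E1}.

For $x\geq\tau+|\zeta|$, the functions $P$, $\dot P$, $K/x$ and $\alpha r^2+\lambda$ are bounded. Each differs from its value at $\tau=z=0$ by $O((\tau+|\zeta|)/x)$. This gives \eqref{E2}.
\end{proof}

\subsection{The solution that is regular at the horizon}

In the rest of this section $j\in J$ and $\nu=\nu_j$. Let $\mathcal K$ be a closed disc in the open upper half-plane. For small $\rho>0$ and $0\leq\tau\leq\rho$, write
\[
\zeta=\rho w\quad(w\in\mathcal K),\qquad x=\rho y,\qquad \varepsilon=\tau/\rho+\rho^{1/2}.
\]
In the variable $\xi=-2iw/y$, the inner model is Whittaker's equation
\[
\xi^2R_{\xi\xi}+\big(-\tfrac14\xi^2+ik\xi+\nu^2+\tfrac14\big)R=0,\qquad \Re\xi>0 .
\]
Let $R^\inn(y)=W_{ik,i\nu}(\xi)$. We use two standard facts \cite[\S13.14]{DLMF}, with principal branches. First, $W_{ik,i\nu}(\xi)\sim e^{-\xi/2}\xi^{ik}$ as $\xi\to\infty$. So $R^\inn$ and its derivative vanish to infinite order at $y=0$, uniformly on $\mathcal K$. Second, as $\xi\to0$,
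\begin{equation}\label{whit}
W_{ik,i\nu}(\xi)=\xi^{1/2}\big(\Gamma_+\xi^{i\nu}+\Gamma_-\xi^{-i\nu}+O(\xi)\big),\qquad \Gamma_\pm=\frac{\Gamma(\mp2i\nu)}{\Gamma(\frac12\mp i\nu-ik)} .
\end{equation}
This expansion may be differentiated with $\xi\partial_\xi$.

\begin{lemma}\label{inner}
There is $y_0\in(0,1]$ with the following property. For small $\rho$ and $0\leq\tau\leq\rho$, equation \eqref{ODE} has a solution $R_H$ that is holomorphic in $w$, lies in $L^2(dr/\Delta)$ near $r_+$, and satisfies
\[
|R_H-R^\inn|+|\partial_yR_H-\partial_yR^\inn|\leq C\varepsilon\qquad\text{at }y=y_0,\quad w\in\mathcal K.
\]
\end{lemma}

\begin{proof}
In this proof a prime denotes $\partial_y$. With $p=y^2P$, the equation is $(pR')'+QR=0$. For $y\leq1$, Lemma \ref{coef} and \eqref{Kexp} give
\begin{equation}\label{pq}
\begin{gathered}
\tfrac12y^2\leq p\leq Cy,\qquad pQ=w^2+O(y+\rho),\\
|p-y^2|\leq C\varepsilon y,\qquad |Q-Q^\inn|\leq C\varepsilon y^{-3}.
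\end{gathered}
\end{equation}
Let $X$ be the Hilbert space of functions on $(0,y_0]$ with $g(y_0)=0$ and
\[
\|g\|_X^2=\int_0^{y_0}p|g'|^2+p^{-1}|g|^2\,dy<\infty .
\]
In the variable $\int dy/p$ this is $H^1_0$ of a half-line, so its elements are bounded. It does not depend on $w$.

Consider the form $\mathfrak a(g,\chi)=\int_0^{y_0}pg'\bar\chi'-Qg\bar\chi\,dy$. Write $-iw=|w|e^{i\vartheta}$, so that $\cos\vartheta\geq c$ on $\mathcal K$. Then $\Re(-e^{-i\vartheta}w^2)=|w|^2\cos\vartheta$. By \eqref{pq} we can fix $y_0$ such that, for small $\rho$, the form $\mathfrak a$ is uniformly bounded on $X$ and
\[
\Re\big(e^{-i\vartheta}\mathfrak a(g,g)\big)\geq c\|g\|_X^2 .
\]
Since $R^\inn$ solves the inner model, for $\chi\in X$ we have
\[
\mathfrak a(R^\inn,\chi)=\int_0^{y_0}(p-y^2)(R^\inn)'\bar\chi'-(Q-Q^\inn)R^\inn\bar\chi\,dy .
\]
By \eqref{pq} and the rapid vanishing of $R^\inn$, this is at most $C\varepsilon\|\chi\|_X$ in modulus. The Lax--Milgram theorem gives a unique $g\in X$ with $\mathfrak a(R^\inn+g,\chi)=0$ for all $\chi\in X$. It is holomorphic in $w$, and $\|g\|_X\leq C\varepsilon$.

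Put $R_H=R^\inn+g$, so that $R_H(y_0)=R^\inn(y_0)$. The function $pR_H'-y^2(R^\inn)'$ and its derivative $Q^\inn R^\inn-QR_H$ are both $O(\varepsilon)$ in $L^2(y_0/2,y_0)$. So this function is $O(\varepsilon)$ at $y_0$, which proves the estimate.
\end{proof}

\subsection{Matching}

For $Y=(f,P\dot f)$, equation \eqref{feq} becomes
\begin{equation}\label{sys}
\dot Y=\begin{pmatrix}0&1/P\\-V&0\end{pmatrix}Y .
\end{equation}
On $[\rho y_0,1]$, Lemma \ref{coef} shows that the matrix equals $A_\nu+O(\rho/x+x)$, where
\[
A_\nu=\begin{pmatrix}0&1\\-\nu^2&0\end{pmatrix}.
\]
The same is true for both models. The group generated by $A_\nu$ is bounded, and $\int_{\rho y_0}^1(\rho/x+x)\frac{dx}x\leq C$. By Gronwall's inequality, the propagators of all three systems between any two points of $[\rho y_0,1]$ are uniformly bounded.

Let $f^\out=x^{1/2}R_\infty$ at $\tau=z=0$. This is a real, non-zero solution of the outer model, whose matrix is $A_\nu+O(x)$. Hence $e^{-A_\nu\log x}Y^\out$ converges at rate $O(x)$ to a non-zero real vector as $x\to0$. In other words,
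\begin{equation}\label{outer}
f^\out=bx^{i\nu}+\bar bx^{-i\nu}+O(x),\qquad b\neq0,
\end{equation}
with the corresponding expansion for $P^\out\dot f^\out$.

Let $Y_H$ and $Y_\infty$ be the solutions of \eqref{sys} with $f=y^{1/2}R_H$ and $f=x^{1/2}R_\infty$. Their determinant $F(w)=\det(Y_H,Y_\infty)$ is independent of $x$ and holomorphic in $w$.

\begin{proposition}\label{match}
Uniformly for $w\in\mathcal K$,
\[
F(w)=2i\nu(-2iw)^{1/2}\Big(b\,\Gamma_+(-2i\rho w)^{i\nu}-\bar b\,\Gamma_-(-2i\rho w)^{-i\nu}\Big)+O(\varepsilon).
\]
\end{proposition}

\begin{proof}
We evaluate at $x_*=\rho^{1/2}$. Let $Y^\inn$ correspond to $f^\inn=y^{1/2}R^\inn$. Lemma \ref{inner}, \eqref{E0}, \eqref{E1} and Duhamel's formula give
\[
|Y_H-Y^\inn|(x_*)\leq C\varepsilon+C\int_{\rho y_0}^{x_*}\Big(\frac\tau x+x\Big)\frac{dx}x\leq C\varepsilon .
\]
At $x=1$ we have $Y_\infty-Y^\out=O(\rho)$, by \eqref{volterra}. So \eqref{E2} gives
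\[
|Y_\infty-Y^\out|(x_*)\leq C\rho+C\int_{x_*}^1\frac\rho x\,\frac{dx}x\leq C\varepsilon .
\]
By \eqref{whit},
\[
f^\inn=(-2iw)^{1/2}\Big(\Gamma_+(-2i\rho w)^{i\nu}x^{-i\nu}+\Gamma_-(-2i\rho w)^{-i\nu}x^{i\nu}\Big)+O(\rho/x),
\]
with the corresponding expansion for $\dot f^\inn$. At $x_*$, the errors here and in \eqref{outer} are $O(\rho^{1/2})$. The determinant formed from $x^{-i\nu}$ and $x^{i\nu}$ equals $2i\nu$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1) and (4)]
Let $F_0(w)$ be the main term of Proposition \ref{match} with $\rho=1$. Its zeros in the upper half-plane are simple. They are the solutions of
\begin{equation}\label{quant}
(-2iw)^{2i\nu}=\frac{\bar b\,\Gamma_-}{b\,\Gamma_+} .
\end{equation}
For $w=i|w|e^{i\vartheta}$, the left side has squared modulus $e^{-4\nu\vartheta}$. Since $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$, the right side has squared modulus $\cosh\pi(k-\nu)/\cosh\pi(k+\nu)$. So the moduli agree exactly when $\vartheta=\vartheta_j$. The arguments then agree for a suitable $|w|$. Because $|\vartheta_j|<\pi/2$, we obtain a zero $w_*=i|w_*|e^{i\vartheta_j}$ in the open upper half-plane.

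Choose $\mathcal K$ centered at $w_*$. Take it so small that $|F_0(w)|\geq c|w-w_*|$ on $\mathcal K$ and that the discs $\rho_{j,n}\mathcal K$ are pairwise disjoint. For $\rho=\rho_{j,n}$ we have $\rho^{\pm i\nu}=(-1)^n$, so
\[
F=(-1)^nF_0+O(\varepsilon)\qquad\text{on }\mathcal K .
\]
If $\tau/\delta\leq\rho\leq\delta$, then $\varepsilon\leq\delta+\delta^{1/2}$. For small $\delta$, Rouché's theorem gives a zero $w\in\mathcal K$ of $F$, and $|w-w_*|\leq C\varepsilon$.

By Lemma \ref{inner}, $R_H\neq0$ for small $\delta$. So at this zero $R_\infty$ is a multiple of $R_H$, and Lemma \ref{sep} gives a smooth growing mode. Its frequency satisfies \eqref{freq} with $c_j=d_0|w_*|/(r_+^2+a^2)|_{\tau=0}$.

For fixed $j$ these frequencies are distinct. Modes with equal frequency and different $j$ belong to different eigenvalues of $\mathcal L_\omega$. Hence all the modes are linearly independent in $\mathcal U_m$. This proves (1).

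For (4), fix one pair $(j,n)$ with $\rho_{j,n}\leq\delta$ and take $\tau_0\leq\delta\rho_{j,n}$. The corresponding $\zeta$ stays in the fixed disc $\rho_{j,n}\mathcal K$.
\end{proof}

\section{Proof of Theorem \ref{A}: completeness and counting}\label{complete}

\subsection{The negative spectrum of the twisted energy}

For $\rho\geq0$, let $n_H(\rho)$ be the dimension of the spectral subspace of $H$ for $(-\infty,-\rho^2)$. It equals the index of the form $\h[u]+\rho^2\|u\|_{\mathcal H}^2$, that is, the maximal dimension of a subspace on which this form is negative definite.

\begin{proposition}\label{count}
For small $\tau,\rho\geq0$ with $\eta:=\tau+\rho>0$,
\[
n_H(\rho)\leq\frac S\pi\log\frac1\eta+C .
\]
Moreover, $n_H(0)<\infty$ on every sub-extremal black hole.
\end{proposition}

\begin{proof}
Expand $u=\sum R_j\Theta_j$ in orthonormal eigenfunctions of $\mathcal L_{\omega_+}$. By \eqref{G}, we have $\h[u]+\rho^2\|u\|^2_{\mathcal H}\geq\sum_j\h_j[R_j]$, where
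\[
\h_j[R]=\int_{r_+}^\infty\Delta h^2|(R/h)'|^2+\Big(U+\lambda_j+\frac{c\rho^2}\Delta\Big)|R|^2\,dr .
\]
Since $U$ is uniformly bounded, $\h_j\geq0$ for all $j\geq j_0$, with $j_0$ independent of $\tau$.

Fix $j<j_0$. We impose $R=0$ at $x=\delta_1\eta$ and at $x=x_1$, where $\delta_1$ is small and $x_1$ is large, both independent of $\eta$. This lowers the index by at most two and splits the form into three parts.

\emph{The part $x\geq x_1$.} Here $\Delta\geq cr^4$ and $U+\lambda_j\geq-C$. By \eqref{H2} with $\gamma=2\beta$ and $g=R/h$, this part is non-negative for large $x_1$.

\emph{The part $x\leq\delta_1\eta$.} If $\rho\geq\tau$, then $\Delta\leq C\delta_1\rho^2$, so the potential is positive for small $\delta_1$. If $\tau\geq\rho$, then $\Delta\geq\tau x\geq x^2/(2\delta_1)$. In that case \eqref{H1} with $g=R/h$ shows that this part is non-negative for small $\delta_1$.

These two arguments apply also to any fixed sub-extremal black hole, with $\rho=0$. The remaining part is then a regular problem on a compact interval, and the last assertion follows.

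\emph{The part $\delta_1\eta\leq x\leq x_1$.} Drop the term $c\rho^2/\Delta$, use \eqref{untwist}, and put $f=x^{1/2}R$. The form becomes
\[
d_0\int\big(P|\dot f|^2-V|f|^2\big)\frac{dx}x ,
\]
with $z=0$ and Dirichlet conditions at both ends. By Lemma \ref{coef}, both $P-1$ and $V-\mu_j$ are $O(\eta/x+x)$.

Suppose $\mu_j>0$. By Sturm's theorem, the index is the number of interior zeros of the real solution of \eqref{feq} that vanishes at the left end. Write $(\nu_jf,P\dot f)=\varrho(\sin\psi,\cos\psi)$. Then
\[
\dot\psi=\frac{\nu_j}P\cos^2\psi+\frac V{\nu_j}\sin^2\psi=\nu_j+O\Big(\frac\eta x+x\Big),
\]
and $\dot\psi>0$ at the zeros of $f$. Integrating against $dx/x$ shows that there are at most $\frac{\nu_j}\pi\log\frac1\eta+C$ zeros.

Suppose $\mu_j\leq0$. Bargmann's bound says that $-\partial_t^2-v(t)$, with $v\geq0$ and Dirichlet conditions on an interval $\mathcal I$, has at most $\int_{\mathcal I}v(t)\operatorname{dist}(t,\partial\mathcal I)\,dt$ negative eigenvalues. (This integral bounds the trace of the Birman--Schwinger operator.) Take $t=\log x$ and use $P\geq\frac12$. The index is at most
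\[
C\int_{\delta_1\eta}^{x_1}\Big(\frac\eta x\log\frac x{\delta_1\eta}+x\log\frac{x_1}x\Big)\frac{dx}x\leq C(\delta_1^{-1}+x_1).
\]
Summing over $j<j_0$ completes the proof.
\end{proof}

In particular, the negative spectrum of $H$ consists of eigenvalues
\[
-\kappa_1^2\leq-\kappa_2^2\leq\cdots,\qquad \kappa_i>0,
\]
listed with multiplicity, which can accumulate only at zero.

\subsection{A determinant inequality}

\begin{lemma}\label{det}
Let $\mathcal V\subset\mathcal U_m$ be a $T$-invariant subspace of finite dimension $n$. Then $n\leq n_H(0)$ and
\[
|\det T|_{\mathcal V}|\leq\kappa_1\cdots\kappa_n .
\]
In particular, $N_m\leq n_H(0)$.
\end{lemma}

\begin{proof}
The operator $T$ is symmetric for the Hermitian form $E(u,v)=\h[u]+\|v\|_{\mathcal H}^2$. So $E(e^{-itT}X)$ is constant in $t$ for each $X\in\mathcal V$. All eigenvalues of $T|_{\mathcal V}$ have positive imaginary part, so $e^{-itT}X\to0$ as $t\to-\infty$. Hence $E=0$ on $\mathcal V$.

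It follows that the projection $(u,v)\mapsto u$ is injective on $\mathcal V$. It conjugates $T|_{\mathcal V}$ to an invertible operator $Z$ on an $n$-dimensional subspace of $D(H)$. The first component of $T(u,v)$ is $v$, so $v=Zu$. Thus $E=0$ reads
\[
\h[u]=-\|Zu\|_{\mathcal H}^2 .
\]
So $\h$ is negative definite on this subspace, and $n\leq n_H(0)$. By the min--max principle, the $i$-th largest singular value of $Z$ is at most $\kappa_i$. The product of the singular values is $|\det Z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2) and (3)]
If $J=\emptyset$, then Proposition \ref{count} gives $n_H(0)\leq C$; at $\tau=0$ one lets $\rho\to0$. Lemma \ref{det} then gives $N_m\leq C$. From now on assume $J\neq\emptyset$.

Let $\tau>0$. Part (1) provides at least $\frac S\pi\log\frac1\tau-C$ independent modes. Lemma \ref{det} and Proposition \ref{count} give $N_m\leq\frac S\pi\log\frac1\tau+C$. This proves (2) and (3) for $\tau>0$.

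Let $\tau=0$. Part (1) gives $N_m=\infty$, so it remains to prove (2). List the tower modes so that $|z_1|\geq|z_2|\geq\cdots$. By (1), at least $\frac S\pi\log\frac1\rho-C$ of them have $|z_i|\geq\rho$. Together with Proposition \ref{count}, this gives constants $C_1,C_2>0$ such that
\begin{equation}\label{two}
|z_i|\geq C_1e^{-\pi i/S},\qquad \kappa_i\leq C_2e^{-\pi i/S}\qquad(i=1,2,\dots).
\end{equation}
Let $\mathcal T$ be the span of the tower modes, and let $\mathcal T_n$ be the span of the first $n$.

Take any finite-dimensional $T$-invariant subspace $\mathcal V\subset\mathcal U_m$. Let $p=\dim\mathcal V/(\mathcal V\cap\mathcal T)$, and let $\mathfrak d\neq0$ be the determinant of the map induced by $T$ on this quotient. For large $n$ we have $\mathcal V\cap\mathcal T\subset\mathcal T_n$. Then $\mathcal V+\mathcal T_n$ has dimension $n+p$, and the determinant of $T$ on it is $\mathfrak d\,z_1\cdots z_n$. Lemma \ref{det} and \eqref{two} give
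\[
|\mathfrak d|\,C_1^n\exp\Big(-\frac{\pi n(n+1)}{2S}\Big)\leq C_2^{n+p}\exp\Big(-\frac{\pi(n+p)(n+p+1)}{2S}\Big).
\]
Take logarithms, divide by $n$, and let $n\to\infty$. We obtain
\[
p\leq\frac S\pi\log\frac{C_2}{C_1}.
\]
This bound does not depend on $\mathcal V$. Every finite subset of $\mathcal U_m$ lies in some such $\mathcal V$, so $\dim\mathcal U_m/\mathcal T$ obeys the same bound.
\end{proof}

\section{Proof of Theorem \ref{Bthm}}\label{RN}

\subsection{The exact number of growing modes}

We use Pontryagin's theorem \cite{P}, \cite[Ch.~IX]{Bo}. It states that a densely defined self-adjoint operator in a Pontryagin space with $n$ negative squares has an $n$-dimensional non-positive invariant subspace in its domain, on which all eigenvalues satisfy $\Im z\geq0$.

\begin{proposition}\label{index}
If $\tau>0$, or if $a=0$, then $N_m=n_H(0)$. For $a=0$ the same equality holds within the class of spherically symmetric functions.
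\end{proposition}

\begin{proof}
If $\tau=0$ and $J\neq\emptyset$, both sides are infinite, by Theorem \ref{A} and Lemma \ref{det}. In all other cases $n=n_H(0)$ is finite, and it suffices to show $N_m\geq n$.

Let $\mathcal J=\operatorname{sgn}H$, with $\operatorname{sgn}0=1$. Equip $\mathcal H\oplus\mathcal H$ with the form $\langle\mathcal Jg,g\rangle+\|v\|^2$, which has $n$ negative squares. The operator
\[
\widetilde T(g,v)=\big(|H|^{1/2}v,\ \mathcal J|H|^{1/2}g-2Bv\big),\qquad g,v\in D(|H|^{1/2}),
\]
is self-adjoint for this form, because $B$ is bounded and real. Let $\mathcal V$ be the subspace given by Pontryagin's theorem. We claim that $\widetilde T|_{\mathcal V}$ has no real eigenvalue.

Suppose that $(g,v)$ is an eigenvector with real eigenvalue $z\neq0$. Then $0\neq v\in D(H)$ solves \eqref{pencil}. Each coefficient $R$ of $v$ in the eigenbasis of $\mathcal L_\omega$ lies in $L^2(dr_*)$ and solves
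\[
\partial_{r_*}^2R+\Pi R=0,\qquad \Pi=K^2-\Delta(\alpha r^2+\lambda).
\]
Near the horizon, $\Pi$ has bounded variation and a positive limit. By Gronwall's inequality, $|\partial_{r_*}R|^2+\Pi|R|^2$ is bounded away from zero there unless $R=0$. But $R$ and $\partial_{r_*}^2R$ are square integrable there, and hence so is $\partial_{r_*}R$. So $R=0$, a contradiction.

Suppose that $(g,v)\in\mathcal V$ is an eigenvector with eigenvalue $0$. Then $v\in\ker H$ and $\mathcal J|H|^{1/2}g=2Bv$. There are two cases.
\begin{itemize}
\item If $\tau>0$, non-zero radial solutions with $z=0$ behave like $1$ or $\log x$ at the horizon, so they are not in $L^2(dr/\Delta)$. Thus $\ker H=0$ and $v=g=0$.
\item If $a=0$, then $B=q_0e(1/r_+-1/r)$ does not change sign. From $2\langle Bv,v\rangle=\langle\mathcal J|H|^{1/2}g,v\rangle=0$ we get $Bv=0$, and then $g\in\ker H$. The indefinite form takes the value $\|g\|^2+\|v\|^2>0$, which is impossible in $\mathcal V$.
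\end{itemize}
This proves the claim.

For $(g,v)\in\mathcal V$, let $u$ be the second component of $(\widetilde T|_{\mathcal V})^{-1}(g,v)$. Then $g=|H|^{1/2}u$ and $u,v\in D(H)$. The map $(g,v)\mapsto(u,v)$ is injective and intertwines $\widetilde T$ with $T$. Hence $N_m\geq n$.

For $a=0$, both $H$ and $B$ commute with rotations, and for $m=0$ the tower $j=0$ is spherically symmetric. So the whole argument restricts to spherically symmetric functions.
\end{proof}

\subsection{General charge}

Let $a=0$. The angular eigenvalues are $\ell(\ell+1)\geq0$. By Proposition \ref{index}, $M\in I$ if and only if the form
\[
\h^M[R]=\int_{r_+}^\infty\Delta h^2|(R/h)'|^2+U|R|^2\,dr
\]
takes a negative value. Its index is the number of spherically symmetric growing modes. It suffices to test on functions in the form domain that vanish near $r_+$, and this class does not depend on $M$.

For such $R$, integration by parts gives
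\[
\int xh^2|(R/h)'|^2-\frac{(xh')'}h|R|^2\,dr=\int x|R'|^2\,dr\geq0 .
\]
The boundary term is $O(|R|^2)$, so it vanishes along a sequence $r\to\infty$. We also have
\[
\Delta=\Delta|_{M_0}+2(M_0-M)x,\qquad \frac{K_0^2}\Delta=\frac{q_0^2e^2r^2x^2}{r_+^2\Delta},
\]
and $e^2$ increases with $M$. Hence $\h^M[R]$ is continuous and non-increasing in $M$. This proves the statements about $I$ and the monotonicity.

The asymptotic count follows from Theorem \ref{A}(1) and (2) with $m=0$, since only the tower $j=0$ is spherically symmetric. This proves part (1).

\subsection{The uncharged case}

For $q_0=0$, the condition $\mu_0>0$ is equivalent to
\[
\alpha<-\frac d{4r_+^2}=-\frac32-\frac1{4r_+^2}.
\]
It implies $I\neq\emptyset$ for both boundary conditions.

\emph{Dirichlet conditions.} For $R\in C_c^\infty(r_+,\infty)$, write $r^2=\frac13(r^3-r_+^3)'$ and integrate by parts. This gives
\[
\frac94\int r^2|R|^2dr\leq\int\frac{(r^3-r_+^3)^2}{r^2}|R'|^2dr .
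\]
We have
\[
\frac{(r^3-r_+^3)^2}{r^2}=x^2\Big(r+r_++\frac{r_+^2}r\Big)^2\leq x^2(9r_+^2+4r_+x+x^2).
\]
By \eqref{Delta}, $\Delta\geq x^2(d+4r_+x+x^2)$. Therefore
\[
\int\Delta|R'|^2dr\geq\min\Big\{\frac94,\frac d{4r_+^2}\Big\}\int r^2|R|^2dr .
\]
If $\alpha\geq-d/(4r_+^2)$, then \eqref{untwist} and density give $\h^M\geq0$ for every $M$. So $I=\emptyset$, which proves part (2).

\emph{Neumann conditions.} For $-2<\alpha<-\frac54$ we have $\frac12<\beta<1$, and
\[
U=\beta(1-\beta)+\frac{2\beta^2M}r-\frac{\beta(\beta+1)e^2}{r^2}.
\]
Take $M=M_0$, so that $e^2=r_+^2(1+3r_+^2)$. Let $R_\epsilon=\chi(x/\epsilon)h$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. Since $\Delta=O(x^2)$ near the horizon, the derivative term of $\h^{M_0}[R_\epsilon]$ is $O(\epsilon)$. Hence
\[
\lim_{\epsilon\to0}\h^{M_0}[R_\epsilon]=\int_{r_+}^\infty Ur^{-2\beta}dr=\frac{\beta r_+^{1-2\beta}}{2\beta+1}\Big(\frac1{2\beta-1}-(1-\beta)r_+^2\Big).
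\]
This is negative under the hypothesis of part (3), so $M_0\in I$. The proof of Theorem \ref{Bthm} is complete. \qed

\begin{thebibliography}{99}
\bibitem{Bo} J. Bognár, \emph{Indefinite Inner Product Spaces}, Springer, 1974.
\bibitem{DH} F. Denef and S. A. Hartnoll, Landscape of superconducting membranes, \emph{Phys. Rev. D} 79 (2009), 126008.
\bibitem{DMRS} Ó. J. C. Dias, R. Monteiro, H. S. Reall and J. E. Santos, A scalar field condensation instability of rotating anti-de Sitter black holes, arXiv:1007.3745.
\bibitem{D} D. Dold, Unstable mode solutions to the Klein--Gordon equation in Kerr-anti-de Sitter spacetimes, \emph{Comm. Math. Phys.} 350 (2017); arXiv:1509.04971.
\bibitem{DR} M. N. Durkee and H. S. Reall, Perturbations of near-horizon geometries and instabilities of Myers--Perry black holes, arXiv:1012.4805.
\bibitem{FLMV} T. Faulkner, H. Liu, J. McGreevy and D. Vegh, Emergent quantum criticality, Fermi surfaces, and $AdS_2$, arXiv:0907.2694.
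\bibitem{HHH} S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, Holographic superconductors, \emph{JHEP} 12 (2008), 015.
\bibitem{HW} G. Holzegel and C. Warnick, Boundedness and growth for the massive wave equation on asymptotically anti-de Sitter black holes, \emph{J. Funct. Anal.} 266 (2014), 2436--2485.
\bibitem{Ho} G. T. Horowitz, Introduction to holographic superconductors, \emph{Lecture Notes in Phys.} 828, Springer, 2011.
\bibitem{Con} \emph{Instabilities of charged black holes on the conifold}, arXiv:2612.20258.
\bibitem{ILMS} N. Iqbal, H. Liu, M. Mezei and Q. Si, Quantum phase transitions in holographic models of magnetism and superconductors, \emph{Phys. Rev. D} 82 (2010), 045002.
\bibitem{KS} W. Kirsch and B. Simon, Corrections to the classical behavior of the number of bound states of Schrödinger operators, \emph{Ann. Physics} 183 (1988), 122--130.
\bibitem{LNT} H. Langer, B. Najman and C. Tretter, Spectral theory of the Klein--Gordon equation in Pontryagin spaces, \emph{Comm. Math. Phys.} 267 (2006), 159--180.
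\bibitem{LMT} X.-L. Liu, Z. Miao and Y. Tang, Near-horizon BF bounds for the $t^+$ KK tower on extremal $AdS_5$ black holes, arXiv:2610.37908.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 13.
\bibitem{O} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{P} L. S. Pontryagin, Hermitian operators in spaces with indefinite metric, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 8 (1944), 243--280.
\bibitem{SR} Y. Shlapentokh-Rothman, Exponentially growing finite energy solutions for the Klein--Gordon equation on sub-extremal Kerr spacetimes, \emph{Comm. Math. Phys.} 329 (2014), 859--891.
\bibitem{W} C. Warnick, The massive wave equation in asymptotically AdS spacetimes, \emph{Comm. Math. Phys.} 321 (2013), 85--111.
\bibitem{Z} W. Zheng, Exponentially-growing mode instability on the Reissner--Nordström-Anti-de-Sitter black holes, arXiv:2410.04750.
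\end{thebibliography}
\end{document}
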